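\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\bk}{\mathfrak b}
\newcommand{\pl}{\mathfrak p}
\newcommand{\sk}{\mathfrak s}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\Fp}{\mathbb F_2^p}
\newcommand{\tz}{\tilde z}

\title{Multiple Ising model on random planar maps: phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $p$ independent Ising models on the same random cubic planar map, a lattice model of two-dimensional quantum gravity with central charge $p/2$. We determine its geometric phase diagram for every large $p$. There are exactly two phase transitions, both of third order. The string susceptibility exponent is $-1/2$ at high and at low temperatures, $1/3$ at the two transitions, and $1/2$ in between, where the rescaled map converges to the Brownian continuum random tree. This diagram was predicted in the 1990s from truncations of the model. We also locate both transitions as $p\to\infty$. The first one stays at a finite temperature, which answers a question of Harris. Finally, the tree-like phase is shown to exist for every $p\ge30$.
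\end{abstract}

\section{Introduction}

The Ising model on a random planar lattice was solved by Kazakov and Boulatov \cite{Kaz,BK}; see \cite{BBM} for a combinatorial treatment. At its critical temperature it describes matter of central charge $1/2$ coupled to quantum gravity, and its exponents obey the KPZ formula \cite{KPZ}. When the lattice carries $p$ independent Ising models, the central charge becomes $p/2$, and the formula returns complex exponents as soon as $p\ge3$. The \emph{multiple Ising model} has therefore been a standard test of what happens to a random surface beyond the ``$c=1$ barrier'' \cite{ADJT}.

The expected answer is that, in an interval of temperatures, the surface degenerates into a tree, also called a branched polymer. Harris and Wheater \cite{HW} proved that tree-like graphs have the largest weight among graphs of a given size. The remaining evidence comes from simulations and approximations. Harris \cite{Har} solved a truncated model in which only cycles of length one and two enter the high temperature expansion. Harris and Ambj\o rn \cite{HA} solved another one, in which every domain wall crosses a single edge; see also \cite{Wex,ADJ}. Each truncation has a third order transition to a tree-like phase. David \cite{Dav} then argued by renormalization that for every $p\ge3$ there are two pure gravity phases separated by a tree-like phase, with exponent $1/3$ at both transitions.

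For the model itself these statements have, to our knowledge, remained conjectural for every $p\geq 3$. Harris \cite[Sections 7--8]{Har} notes that even the absence of a tree-like phase is not ruled out. He also asks whether its high temperature boundary stays at a finite temperature as $p\to\infty$. Tree-like phases have been established in other models: in block-weighted maps \cite{FSa,Stu}, where pinch points carry an explicit weight, and in self-dual Fortuin--Kasteleyn maps with $q>4$ \cite{Fen,OAI}, which have an exact encoding by random words. Neither structure is available here. In this paper we prove the predicted diagram for all large $p$, without solving the model.

\paragraph{Cubic maps.}
Maps are finite, connected and planar, and may have loops and multiple edges. A \emph{cubic map} is a map with all vertices of degree three, in which some half-edges, called \emph{legs}, are left unpaired. Legs are not counted as edges. One leg is distinguished as the \emph{root leg}, and its face is the \emph{root face}. The others are \emph{extra legs}. The \emph{rank} of a map is its number of faces minus one, which is also the dimension of its cycle space.

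Let $\mathcal C_n$ be the set of cubic maps of rank $n$ without extra legs. They have $2n-1$ vertices and $3n-2$ edges, and are dual to triangulations of the $1$-gon. It is known that $|\mathcal C_n|^{1/n}\to12\sqrt3$ \cite{BIPZ}.

\paragraph{The partition function and its exponent.}
For an integer $p\ge1$ and $\beta>0$, let
\[
Z_n(\beta)=\sum_{\g\in\mathcal C_n}\bigg(\sum_{\sigma\in\{\pm1\}^{V(\g)}}\ \prod_{xy\in E(\g)}e^{\beta\sigma_x\sigma_y}\bigg)^{p}.
\]
We denote by $\g_n$ a random element of $\mathcal C_n$, chosen with probability proportional to its term in this sum. Throughout the paper,
\[
t=\tanh\beta,\qquad u=(1+t)^p,\qquad v=(1+t^2)^p,\qquad d=(1+e^{-2\beta})^p .
\]
The function $\chi(t)=3\log(1+t^2)-2\log(1+t)$ is strictly convex on $[0,1]$, and has a unique zero $t_*=0.6124\ldots$ in $(0,1)$.

\begin{theorem}[Phase diagram]\label{thm:main}
There exists $p_0$ such that for every $p\ge p_0$ there are $0<\beta_-<\beta_+<\infty$ with the following properties. For each $\beta>0$ and some $C(\beta)>0$,
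\[
Z_n(\beta)\underset{n\to\infty}{\sim}C(\beta)\,e^{nf(\beta)}\,n^{\gamma-2},\qquad
\gamma=\begin{cases}-1/2&\text{if }\beta<\beta_-\text{ or }\beta>\beta_+,\\ 1/3&\text{if }\beta=\beta_\pm,\\ 1/2&\text{if }\beta_-<\beta<\beta_+.\end{cases}
\]
The free energy $f$ is analytic except at $\beta_\pm$, where it is of class $C^2$ and its third derivative jumps. As $p\to\infty$, we have $v^3/u^2\to64$ at $\beta_-$ and $d\to2$ at $\beta_+$. In other words,
\[
\tanh\beta_-=t_*+\frac{\log64+o(1)}{\chi'(t_*)\,p},\qquad \beta_+=\frac12\log\frac p{\log2}+o(1).
\]
\end{theorem}

\begin{theorem}[Scaling limit]\label{thm:crt}
Let $p\ge p_0$ and $\beta_-<\beta<\beta_+$. Equipped with its graph distance divided by $\sqrt n$, the map $\g_n$ converges in distribution, for the Gromov--Hausdorff topology, to a positive multiple of the Brownian continuum random tree.
\end{theorem}

The limits in Theorem~\ref{thm:main} are those of the truncated models of \cite{Har} and \cite{HA}. In particular $\beta_-$ does not tend to zero. For fixed $t<t_*$, the leading graphs of \cite{HW} have a weight per face that grows exponentially with $p$, and yet the exponent remains that of pure gravity.

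We have not computed $p_0$. The existence of the tree-like phase, however, follows from an explicit inequality.

\begin{theorem}[A criterion for the tree-like phase]\label{thm:crit}
Let $p\ge1$ and $\beta>0$ satisfy
\begin{equation}\label{eq:crit}
432\,\frac{u^2}{v^3}+\frac1{4u}\sum_{k=1}^p\binom pk\Big(\frac{t^k}{1-t^k}\Big)^3<\frac{27}{256}.
\end{equation}
Then $\gamma=1/2$, and the conclusion of Theorem~\ref{thm:crt} holds. The inequality is satisfied near $t=4/5$ for every $p\ge30$.
\end{theorem}

\begin{remark}
David's conjecture concerns all $p\ge3$, and we do not prove it for small $p$. Our results describe the free energy and the geometry of the map. We do not study the magnetization.
\end{remark}

\paragraph{Outline.}
Section~\ref{sec:blocks} cuts maps along their bridges and gives a sufficient condition for the tree-like behavior. Section~\ref{sec:tree} proves Theorem~\ref{thm:crit}, by a non-perturbative bound on the $3$-connected components. For large $p$ this leaves two windows of temperatures. Section~\ref{sec:sing} reduces Theorems~\ref{thm:main} and~\ref{thm:crt} to the construction, in each window, of a parametrization whose derivative is a product of two factors. One factor produces the exponent $-1/2$, the other one produces $1/2$, and the transition occurs when their zeros collide. The parametrizations are built in Sections~\ref{sec:high} and~\ref{sec:low} as convergent perturbations of the two truncated models. The factorization is preserved exactly, which is why the exponent $-1/2$ survives.

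\section{Decomposition into blocks}\label{sec:blocks}

\paragraph{Flows.}
A \emph{flow} on a map assigns an element $\varphi(e)\in\Fp$ to each edge, so that the values on the half-edges around each vertex sum to zero. Legs carry the value zero unless stated otherwise. A flow vanishes on bridges. Its values on a \emph{cotree} (the complement of a spanning tree) can be chosen freely and determine it. Write $|a|$ for the number of nonzero coordinates of $a\in\Fp$. The high temperature expansion of the $p$ Ising models reads
\[
Z_n(\beta)=\big(2^{2n-1}\cosh^{3n-2}\beta\big)^p\,T_n,\qquad T_n=\sum_{\g\in\mathcal C_n}W(\g),\qquad W(\g)=\sum_{\varphi}\prod_e t^{|\varphi(e)|}.
\]
Let $z_c$ be the radius of convergence of $T(z)=\sum_nT_nz^n$, and let $T_c=T(z_c)$. Then $f=p\log(4\cosh^3\beta)-\log z_c$.

\paragraph{Blocks.}
A \emph{block} is a cubic map without bridges. If $r$ is the rank and $k$ the number of extra legs, define
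\[
\Phi(z,y)=\sum_{\bk\text{ block}}W(\bk)\,z^{r}y^{k}=y^2+uz+\cdots,\qquad
T(z,j)=j+\sum_{\g\text{ cubic map}}W(\g)\,z^{r}j^{k}.
\]
Since $W$ is multiplicative over blocks,
\begin{equation}\label{eq:tree}
T(z,j)=j+\Phi\big(z,T(z,j)\big),\qquad T(z)=T(z,0).
\end{equation}
Subscripts $z$, $y$ and $\rho$ will denote partial derivatives.

\begin{lemma}\label{lem:basic}
We have $(12\sqrt3\,u)^{-1}\le z_c\le(4u)^{-1}$, $T_c\le1/2$ and $\Phi_y(z_c,T_c)\le1$. Moreover, $T$ extends analytically to every point $z\ne z_c$ of the circle $|z|=z_c$.
\end{lemma}

\begin{proof}
Keeping only the factors on a cotree gives $W(\g)\le u^n$ for $\g\in\mathcal C_n$, hence the lower bound on $z_c$. For $0<z<z_c$, the relation $T'=\Phi_z+\Phi_yT'$ gives $2T\le\Phi_y(z,T)<1$. The inequality $T\ge T^2+uz$ gives $4uz\le1$. The first sentence follows by monotone convergence.

A block of rank $r\ge1$ is obtained from a bridgeless element of $\mathcal C_r$ by inserting a sequence of legs along each of its $3r-2$ edges. Give each edge its own leg weight. As a function of the weight $y$ on one edge, the total weight is a series $\sum a_ky^k$ with $a_k\geq0$ and $a_1\ge2t^pa_0$. Lowering $y$ from $T_c$ to some $y'<T_c$ therefore multiplies it by at most
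\[
1-\delta,\qquad\text{where}\quad\delta=\Big(1-\frac{y'}{T_c}\Big)\frac{2t^pT_c}{1+2t^pT_c}>0 .
\]
Doing so on every edge shows that $\Phi$ converges at $(z_c(1-\delta)^{-3},y')$.

Now let $|z|=z_c$ and $z\ne z_c$. Since $T_1,T_2>0$, we have $|T(z)|<T_c$. Hence $\Phi$ is holomorphic near $(z,T(z))$, and $|\Phi_y|<\Phi_y(z_c,T_c)\le1$ there. The implicit function theorem concludes.
\end{proof}

We call $t$ \emph{tree-like} if $\Phi$ converges in a neighborhood of $(z_c,T_c)$. For this, it suffices that $\Phi$ extend holomorphically to such a neighborhood from the polydisc $\{|z|<z_c,\,|y|<T_c\}$. Indeed, one can apply Pringsheim's theorem to $s\mapsto\Phi(sz_c,sT_c)$.

\begin{proposition}\label{prop:tree}
If $t$ is tree-like, then $T_n\sim Cz_c^{-n}n^{-3/2}$, the free energy is analytic near $t$, and the conclusion of Theorem~\ref{thm:crt} holds.
\end{proposition}

\begin{proof}
As $T$ is singular at $z_c$, we must have $\Phi_y(z_c,T_c)=1$. Since $\Phi_z,\Phi_{yy}>0$, the singularity is of square root type. Lemma~\ref{lem:basic} and the transfer theorem \cite[Chapter VI]{FS} give the asymptotics of $T_n$.

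The weight $W(\bk)$ is a polynomial in $t$ with nonnegative coefficients and degree $O(r+k)$, so $\Phi$ is jointly analytic in $(z,y,t)$. The system $\Phi=y$, $\Phi_y=1$ has a nonzero Jacobian in $(z,y)$. Its solution is thus analytic in $t$, and equals $(z_c,T_c)$ because $\Phi$ is convex in $y$.

For the scaling limit, sample a block with probability $W(\bk)z_c^{r}T_c^{k-1}$. Then $k$ has mean one and positive variance, and the size of the block has an exponential moment. Gluing independent blocks along their legs gives a map indexed by a critical Galton--Watson tree. The map $\g_n$ is this map conditioned to have rank $n$. The conditioning event has probability of order $n^{-3/2}$ and forces the number $N$ of blocks to be at most $2n$. We may therefore discard events whose probability decays faster than every power of $n$.

Listed in depth-first order, the blocks form the beginning of an i.i.d.\ sequence. We can thus assume that each has at most $\log^2n$ vertices, so that $N\ge n/\log^2n$. We can also assume that the averages of $r$, of $k^2$ and of any given indicator $\mathbf 1_{k=i}$ over the first $N$ blocks are close to their expectations. In particular $N/n\to1/\mathbb E[r]$ in probability.

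Given its degree sequence, the tree of blocks is a uniform plane tree. By \cite[Theorem~1]{BM}, such a tree rescaled by $\sigma N^{-1/2}$ converges to the continuum random tree, provided that its largest outdegree is $o(\sqrt N)$ and that its empirical outdegree law converges, with its second moment, to a law of mean one and variance $\sigma^2\in(0,\infty)$. We have just checked these conditions.

It remains to compare distances. Sample a block biased by $k$, choose one of its extra legs uniformly, and let $X$ be one plus the distance between the vertices carrying this leg and the root leg. Before conditioning, the expected number of blocks of generation $i$ whose root is at distance $\ell$ from the root of the map equals $\mathbb P(X_1+\dots+X_i=\ell)$, with $X_1,X_2,\dots$ independent copies of $X$. By Cram\'er's bound, we can assume for any fixed $\delta>0$ that $|\ell-i\,\mathbb E[X]|\le\delta i+n^{1/4}$ for all blocks. Hence distances in $\g_n$ equal $\mathbb E[X]$ times distances in the tree, up to an error that is uniformly $o(\sqrt n)$ in probability.
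\end{proof}

\section{The tree-like phase --- proof of Theorem~\ref{thm:crit}}\label{sec:tree}

We further decompose blocks into $3$-edge-connected \emph{cores}. The point is that the inequality $\Phi_y\le1$ bounds the weight of what can be substituted for an edge of a core.

A \emph{network} is either a single line without vertices, or a cubic map with a second marked leg in its root face, such that every bridge separates the two marked legs. These two legs are its \emph{ends}. For $a\in\Fp$, let $D_a(z,y)$ be the generating function of networks with a flow equal to $a$ on both ends. Here $z$ marks the rank, $y$ marks the unmarked legs, and each end has weight $t^{|a|}$ (the single line has weight $t^{|a|}$ in total). Let $\Pi_a$ count the bridgeless networks with at least one vertex, without the weights of the ends. The classical decomposition of cubic maps (see e.g.\ \cite{DNRR}) gives
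\begin{equation}\label{eq:net}
\Phi=y^2+z\sum_aD_a,\qquad D_a=t^{|a|}(1+\Pi_aD_a),\qquad \Pi_a=2y+\Sigma_a(z,D),
\end{equation}
where
\[
\Sigma_a(z,D)=\sum_{n\ge1}z^n\sum_{(\mathfrak k,e_0)}\ \sum_{\varphi:\,\varphi(e_0)=a}\ \prod_{e\ne e_0}D_{\varphi(e)} .
\]
In this sum, $\mathfrak k$ is a $3$-edge-connected cubic map with $2n$ vertices and no legs, rooted at an oriented edge $e_0$. The first equation of \eqref{eq:net} removes the vertex carrying the root leg. The second one cuts a network at its bridges. The third one states that a bridgeless network is either a single vertex, or a core deprived of $e_0$ whose other edges are replaced by networks.

\begin{lemma}\label{lem:core}
The series $\Sigma_a$ converge near every point $(z,D)$ with positive coordinates such that $z\sum_aD_a^3<27/256$.
\end{lemma}

\begin{proof}
A $3$-edge-connected graph has three spanning trees with no common edge \cite{Jae}. So the $3n$ edges of $\mathfrak k$ split into sets $E_1,E_2,E_3$, each contained in a cotree. Cotrees have $n+1$ edges. By H\"older's inequality,
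\[
\sum_\varphi\prod_eD_{\varphi(e)}\le\prod_{i=1}^3\bigg(2^{p(n+1-|E_i|)}\Big(\sum_aD_a^3\Big)^{|E_i|}\bigg)^{1/3}=2^p\Big(\sum_aD_a^3\Big)^n .
\]
The number of cores is $O((256/27)^n)$ \cite{Tut}. Thus $\sum_aD_a\Sigma_a$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We evaluate all series at $(z,y)=(z_c,T_c)$. By \eqref{eq:net} and Lemma~\ref{lem:basic}, $D_a$ and $\partial_yD_a$ are finite there.

The series $\Phi_y$ counts blocks with a second marked leg. Those in which the two marked legs share a face contribute $\Pi_0$. Among the others are the blocks made of two networks in parallel between the two marked vertices, with the marked legs on opposite sides. Hence
\begin{equation}\label{eq:key}
\Pi_0+z_c\sum_aD_a^2\le\Phi_y\le1 .
\end{equation}
Since $D_a\ge t^{|a|}$, the sum is at least $v$, and so $D_0=(1-\Pi_0)^{-1}\le(z_cv)^{-1}$.

The weight of a network in $\Pi_a$ is its weight in $\Pi_0$ times the $|a|$-th power of the spin correlation between its ends. Therefore $\Pi_a\le\Pi_0\le1$, and $D_a\le t^{|a|}/(1-t^{|a|})$ for $a\ne0$. With the bounds on $z_c$ from Lemma~\ref{lem:basic}, we find that $z_c\sum_aD_a^3$ is at most the left side of \eqref{eq:crit}.

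By Lemma~\ref{lem:core}, the last two equations of \eqref{eq:net} form a system $D=\mathcal F(z,y,D)$ that is analytic at the point considered. Its Jacobian $M=\partial_D\mathcal F$ is nonnegative and satisfies $\partial_yD=\partial_y\mathcal F+M\,\partial_yD$, where all entries of $\partial_y\mathcal F$ are positive. So $M$ has spectral radius less than one. By the implicit function theorem, $D$ and hence $\Phi$ extend holomorphically to $(z_c,T_c)$. Thus $t$ is tree-like, and Proposition~\ref{prop:tree} applies.

Finally let $t=4/5$. By convexity, $(1-s)^{-3}\le1+155s$ on $[0,4/5]$. The left side of \eqref{eq:crit} is then at most
\[
432\cdot0.735^p+\tfrac14\big(0.84^p+155\cdot0.7832^p\big),
\]
which is less than $0.07$ for $p\ge30$.
\end{proof}

\begin{corollary}\label{cor:middle}
For large $p$, every $t\in[t_*+100/p,\,1-100/p]$ is tree-like.
\end{corollary}

\begin{proof}
We have $\chi'\ge1$ on $[1/2,1]$, so $u^2/v^3=e^{-p\chi(t)}\le e^{-100}$. If $k\ge p/100$, then $t^k\le1/2$. These terms contribute at most $2(1+t^3)^p/u=2(1-t(1-t))^p\le2e^{-50}$ to \eqref{eq:crit}. The other terms contribute at most $p^3(100e)^{p/100}(2/3)^p=o(1)$.
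\end{proof}

\section{Singularity analysis --- proof of Theorems~\ref{thm:main} and~\ref{thm:crt}}\label{sec:sing}

\subsection{Reading the exponent from a parametrization}

A \emph{parametrization} at $t$ consists of three real-analytic functions. The first one, $\hat z$, is defined on an interval containing $1$ and satisfies $\hat z(1)=0$. The other two, $\Y(z,\rho)$ and $\J(z,\rho)$, are defined near the \emph{arc} $\{(\hat z(\rho),\rho)\}$. We require that:
\begin{enumerate}[label=(P\arabic*)]
\item $\Y(0,1)=0$, and $\J=\Y-\Phi(z,\Y)$ near $(0,1)$;
\item on the arc, $\J=0$ and $\J_z<0$, and the ratio $\kappa=\J_\rho/\Y_\rho$ has no pole.
\end{enumerate}
We regard $\Y_\rho$, $\kappa$ and $\omega=\kappa\Y_z-\J_z$ as functions of $\rho$ along the arc. Differentiation gives
\begin{equation}\label{eq:arc}
\hat z'=-\frac{\kappa\,\Y_\rho}{\J_z},\qquad \frac{\mathrm d}{\mathrm d\rho}\Y(\hat z(\rho),\rho)=-\frac{\omega\,\Y_\rho}{\J_z}.
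\end{equation}

\begin{lemma}\label{lem:exp}
Assume that $\Y_\rho<0<\kappa$ on $(\rho_0,1]$. Assume that at least one of these two functions vanishes at $\rho_0$, and that neither has a multiple zero there. Assume also that $\omega>0$ and $(\kappa/\omega)'>0$ at $\rho_0$. Then $z_c=\hat z(\rho_0)$, and $T_n\sim Cz_c^{-n}n^{\gamma-2}$ with $C>0$, where
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\gamma=-1/2$ if only $\Y_\rho$ vanishes;
\item $\gamma=1/3$ if both vanish;
\item $\gamma=1/2$ if only $\kappa$ vanishes. In this case $t$ is tree-like.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1) and \eqref{eq:tree}, $T(\hat z(\rho))=\Y(\hat z(\rho),\rho)$ near $\rho=1$. By \eqref{eq:arc}, $\hat z'<0$ on $(\rho_0,1]$. So $T$ continues analytically along $[0,\hat z(\rho_0))$, with $T'=\omega/\kappa$.

Near $\rho_0$, the difference $\rho-\rho_0$ is a convergent series in $(\hat z(\rho_0)-z)^{1/2}$ in cases (i) and (iii), and in $(\hat z(\rho_0)-z)^{1/3}$ in case (ii). Its linear term is nonzero. The leading singular term of $T'$ is therefore a nonzero multiple of $(\hat z(\rho_0)-z)^{-\gamma}$. Pringsheim's theorem gives $z_c=\hat z(\rho_0)$. Lemma~\ref{lem:basic} and the transfer theorem give the asymptotics.

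In case (iii), the map $(z,\rho)\mapsto(z,\Y)$ is locally invertible along the arc up to $\rho_0$ included. Thus $\Y-\J$ continues $\Phi$ analytically along the curve $(z,T(z))$, $0\le z\le z_c$.
\end{proof}

\subsection{The two windows}

Corollary~\ref{cor:middle} leaves the \emph{high temperature window} $0<t\le t_*+100/p$ and the \emph{low temperature window} $1-100/p\le t<1$. Put
\[
\Lambda_p(t)=\frac{(v-1)^3}{64u^2}\quad\text{in the first window},\qquad \Lambda_p(t)=\frac d2\quad\text{in the second}.
\]
For large $p$, the equation $\Lambda_p=1$ has a unique solution $\hat t$ in each window. Moreover, for $t_0$ in that window, $\Lambda_p(t_0)\to1$ if and only if $p(t_0-\hat t)\to0$. The following statement is proved in Sections~\ref{sec:high} and~\ref{sec:low}.

\begin{proposition}\label{prop:win}
Consider a sequence of pairs $(p,t_0)$ with $p\to\infty$ and $t_0$ always in the same window. Along a subsequence, $\Lambda_p(t_0)$ has a limit $\Lambda$, and there are constants $h_0>0$ and $0<\xi_0<\xi_1$ such that every $t=t_0+h/p\in(0,1)$ with $|h|<h_0$ has a parametrization with the following properties, for some scale $\epsilon=\epsilon(p,t)>0$.
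\begin{enumerate}[label=(\alph*)]
\item We have $\Y_\rho<0<\kappa$ for $\epsilon\xi_1\le\rho\le1$.
\item Put $\rho=\epsilon\xi$. The functions $\hat z,\Y_\rho,\kappa,\omega$ extend holomorphically in $(\xi,h)$ to a fixed complex neighborhood of $[\xi_0,\xi_1]\times\{0\}$. Up to factors that depend only on $(p,t)$ and are positive for real $t$, the functions $-\Y_\rho$, $\kappa$, $\omega$ converge uniformly there. Their limits have the form $g(\xi,h)$, $\xi-\theta(h)$, $\omega_\infty(\xi,h)$.
\item At $h=0$, both $g$ and $\xi-\theta$ are positive on $(\xi_0,\xi_1]$. At the point $\xi_0$ we have $\omega_\infty>0\ge\partial_\xi\omega_\infty$. Only $g$ vanishes at $\xi_0$ if $\Lambda<1$, only $\xi-\theta$ if $\Lambda>1$, and both if $\Lambda=1$. The zero of $g$ is simple. If $\Lambda=1$, the two zeros have different derivatives with respect to $h$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:crt}]
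It is enough to show that every sequence $p\to\infty$ has a subsequence along which the theorems hold, so we extract subsequences freely. Between the windows, Corollary~\ref{cor:middle} and Proposition~\ref{prop:tree} apply. Let us fix a window.

In the setting of Proposition~\ref{prop:win}, Hurwitz's theorem shows that for large $p$ and small $h$, the largest zero $\rho_0\le1$ of $\kappa\Y_\rho$ is close to $\epsilon\xi_0$ and satisfies the assumptions of Lemma~\ref{lem:exp}.

Suppose that $\Lambda\ne1$. Then this zero is simple, so $z_c$ is analytic in $t$. We are in case (i) if $\Lambda<1$ and in case (iii) if $\Lambda>1$. Arguing by contradiction, we conclude that for each fixed $h_1>0$ and all large $p$, the same holds at every $t$ of the window with $|t-\hat t|\ge h_1/p$, according to the sign of $\Lambda_p(t)-1$.

Now take $t_0=\hat t$, and let $h_1$ be small. For $|h|\le h_1$, the functions $\Y_\rho$ and $\kappa$ have simple zeros $\rho_1(t)$ and $\rho_2(t)$ near $\epsilon\xi_0$, analytic in $t$, and $\rho_0=\max(\rho_1,\rho_2)$. By (c), $\rho_2-\rho_1$ has exactly one zero in this range. That zero is simple and lies at $\hat t+o(1/p)$. It is the transition point. Lemma~\ref{lem:exp} gives case (ii) at this point, and cases (i) and (iii) on its two sides. The previous paragraph tells which side is which.

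Near the transition, $z_c$ equals one of the analytic functions $\hat z(\rho_1)$ and $\hat z(\rho_2)$ on each side. By \eqref{eq:arc}, $\hat z'(\rho)$ is a non-vanishing function times $(\rho-\rho_1)(\rho-\rho_2)$. After integration, $\hat z(\rho_2)-\hat z(\rho_1)$ is a non-vanishing function times $(\rho_2-\rho_1)^3$. The transition is therefore exactly of third order.

Every $\beta\in(\beta_-,\beta_+)$ has been shown to be tree-like, so Theorem~\ref{thm:crt} follows from Proposition~\ref{prop:tree}.
\end{proof}

\paragraph{Two facts from complex analysis.}
Both will be used in each window.
\begin{enumerate}[label=(F\arabic*)]
\item A holomorphic map from the ball of radius $\delta$ of a Banach space into the ball of radius $\delta/10$ is a contraction on the ball of radius $\delta/2$, by Cauchy's estimate. Its fixed point is unique and holomorphic in any parameters, and the linearized equation has a unique solution.
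\item Let holomorphic functions $\G,a,b$ converge uniformly to $g$, $g$ and $(\xi-\theta)g$, where $g$ has at most one zero and that zero is simple. Assume that $a$ and $b$ vanish wherever $\G$ does. Then on a smaller domain, $b/a$ is eventually holomorphic and converges to $\xi-\theta$. Indeed, by Hurwitz's theorem $a$ has at most one zero, which is simple and is the zero of $\G$. Cauchy's formula gives the convergence near that point.
\end{enumerate}

\section{The parametrization at high temperatures}\label{sec:high}

We contract the connected components of the support of the flow. This turns the model into an undecorated one with self-consistent vertex weights, in the spirit of the gasket decomposition \cite{BBG} and of stuffed maps \cite{Bor}. For the stability of the exponent under perturbations of finite order, see \cite{DH}. Our perturbation has infinite order, and is needed in a regime where the weight $u$ of a loop is unbounded.

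\subsection{Polymer decomposition}

Let $m_k(z,j)$ count maps with a root vertex of degree $k$, which has a distinguished half-edge, and with all other vertices of degree three. Legs are allowed, also at the root vertex, and have weight $j$. The rank is marked by $z$. The map carries a flow that vanishes on the edges at the root vertex and is weighted as before. Thus $m_0=1$ and $m_1=T(z,j)$.

A \emph{polymer} $\pl$ is a cubic map with at least one edge. Its weight $W^*(\pl)$ is the part of $W(\pl)$ coming from flows that vanish on no edge. If $\pl$ has rank $r$, let $k_0$ be its number of extra legs in the root face, and $k_1,\dots,k_r$ its numbers of legs in the other faces. Define
\begin{equation}\label{eq:Psi}
\Psi(x)=\sum_{\pl}W^*(\pl)\,x^{k_0}\prod_{i=1}^r(z\,m_{k_i}),\qquad U(x)=j+(u-1)z+x^2+\Psi(x).
\end{equation}
The sum omits the loop without extra legs, whose contribution is $(u-1)z$.

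In a configuration counted by $m_k$, each connected component of the support of the flow is a polymer. Its legs are its half-edges of value zero, and we take as its root face the one containing the root vertex. Any other face of the polymer, with $k_i$ legs, is filled by a configuration counted by $m_{k_i}$. Contract each outermost polymer, together with these fillings, to a vertex. This shows that $m_k$ also counts undecorated maps with a root vertex of degree $k$, in which every other vertex of degree $i$ has weight $[x^{i-1}]U$. Here legs are viewed as edges ending at vertices of degree one.

Such maps are counted by the classical one-cut solution, see \cite{BDG} or \cite[Chapter~3]{Eyn}. For a function $F(x)$, write $F_i=[w^i]F(w+S+R/w)$. Put $V(x)=x-U(x)$ and
\[
A=V_0,\qquad B=RV_1,\qquad N_k=\frac1{k+1}\sum_{i\ge1}iR^i\,(x^{k+1})_i\,V_i .
\]
The solution states that $zm_k=N_k$, where $S$ and $R$ are the series without constant term determined by $A=0$ and $B=z$. In terms of $\rho=V_1$, $R=z/\rho$ and $\tau=z/\rho^2$, these equations become
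\begin{gather}
S=\tfrac12(1-\rho-\Psi_1),\qquad
m_k=\frac{(x^{k+1})_1}{k+1}-\tau\sum_{i\ge2}iR^{i-2}\,\frac{(x^{k+1})_i}{k+1}\,(x^2+\Psi)_i,\label{eq:Sm}\\
j=S-S^2-2R-\Psi_0-(u-1)z .\label{eq:j}
\end{gather}
In particular $m_1=S-\tau(1+\Psi_2)$.

\subsection{Solution of the self-consistent equations}

Let $t=t_0+h/p$ with $h$ complex and small. Put $\bar t=t_0+1/p$, $\epsilon=u^{-1/3}$, and
\[
\eta=\frac{(1+\bar t^{\,2})^p-1}{|u|},\qquad \eta'=\frac{(1+\bar t^{\,3})^p-1}{|u|}+\eta^2 .
\]
All implicit constants in this section are absolute. Note that $|u|$ is comparable to $(1+\bar t)^p$. We claim that
\begin{equation}\label{eq:eta}
\eta=o(1),\qquad\eta=O(\epsilon),\qquad\eta'=o(\epsilon).
\end{equation}
If $\bar t\le1/2$, then $\chi(\bar t)\le-\bar t/4$ by convexity, so $\eta/|\epsilon|=O(p\bar t^{\,2}e^{-p\bar t/12})=O(1/p)$. If $\bar t\ge1/2$, then $\eta/|\epsilon|=O(e^{p\chi(\bar t)/3})=O(1)$, while $\epsilon$ and $(1+\bar t^{\,3})^p/(1+\bar t^{\,2})^p$ are exponentially small. This proves \eqref{eq:eta}.

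Set $(L,w_0,R_0)=(7,5,5)$ if $t_0\le1/20$, and $(L,w_0,R_0)=(0.7,\,0.1,\,0.001)$ otherwise. In both cases, for large $p$,
\[
2L\bar t\le0.91,\qquad R_0<w_0^2,\qquad w_0+0.52+R_0/w_0<L .
\]
Let $\|\cdot\|$ be the supremum norm on $\{|x|<L\}$. If $|S|\le0.52$ and $|R|\le R_0$, then $|F_i|\le w_0^{-i}\|F\|$.

\begin{lemma}\label{lem:poly}
Let $|z|\le1/|u|$, $m_0=1$ and $m_k=O(L^k)$, and put $\nu=(v-1)z$. Then the series \eqref{eq:Psi} satisfies $\|\Psi-\nu(x+m_1)\|=O(\eta')$. In particular $\|\Psi\|=O(\eta)$.
\end{lemma}

\begin{proof}
Polymers of rank one are cycles. The two cycles of length two give $\nu(x+m_1)$. There are $2^{k-1}$ cycles of length $k\ge3$, each of weight at most $\bar t^{\,k-3}((1+\bar t^{\,3})^p-1)$. Together they contribute $O(\eta')$.

Let $\pl$ have rank $r\ge2$ and nonzero weight. Erase its extra legs and merge the two edges next to each of them. This gives a bridgeless, hence loopless, map $\g\in\mathcal C_r$. Each erased leg accounts for a factor at most $\bar t$ in the weight.

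Every subgraph of $\g$ has a vertex of degree at most two. Removing such vertices one at a time splits the edges of $\g$ into two forests, so $\g$ has two disjoint cotrees. Keeping only the factors on these cotrees, the Cauchy--Schwarz inequality gives
\[
|W^*(\g)|\le\Big(\sum_{a\ne0}\bar t^{\,2|a|}\Big)^r=(\eta|u|)^r .
\]
The polymers of rank $r$ thus contribute at most $|\mathcal C_r|\,(C\eta)^r(1-2L\bar t)^{-3r}$ for some constant $C$. The sum over $r\ge2$ is $O(\eta^2)$.
\end{proof}

For a moment, treat $(\rho,R,\tau,z)$ as independent variables in the domain
\[
\operatorname{dist}(\rho,[0,1])<0.01,\qquad|R|,|\tau|<R_0,\qquad|z|<1/|u| .
\]
Let $\delta$ be a small constant and $\|\Psi\|<\delta$. By contraction, the first equation of \eqref{eq:Sm} determines $S$ in the disc $|S|\le0.52$. The second one then defines numbers $m_k=O(L^k)$. Finally \eqref{eq:Psi} returns a new function $\Psi$, of norm $O(\eta)$. By (F1), this map has a unique fixed point for large $p$.

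At this fixed point, let $\Y=m_1$, and let $\J$ be the right side of \eqref{eq:j}. By Lemma~\ref{lem:poly},
\begin{equation}\label{eq:ref}
\begin{aligned}
\Y&=\Y^0+O(\eta'),&\Y^0&=\tfrac12(1-\rho-\nu)-\tau,\\
\J&=\J^0+O(\eta'),&\J^0&=\tfrac14\big((1-\nu)^2-\rho^2\big)-2R-(u-1)z-\nu\Y^0 .
\end{aligned}
\end{equation}
The equation $\J^0=0$ is that of Harris's truncated model \cite[Eq.~(61)]{Har}.

From now on we substitute $R=z/\rho$ and $\tau=z/\rho^2$, and restrict to $|\rho|\ge|\epsilon|/2$ and $|uz|\le1/2$. For large $p$ this keeps $|R|$ and $|\tau|$ below $R_0/2$. The derivatives $\partial_\rho R$ and $\partial_\rho\tau$ are bounded, and $\partial_zR,\partial_z\tau=O(u)$. Cauchy's estimate for the error terms in \eqref{eq:ref}, together with \eqref{eq:eta}, gives
\begin{equation}\label{eq:der}
\begin{aligned}
\Y_\rho&=-\tfrac12\big(1-4z/\rho^3\big)+o(\epsilon),&\Y_z&=-\rho^{-2}+o(u),\\
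\J_\rho&=-\tfrac12(\rho-\nu)\big(1-4z/\rho^3\big)+o(\epsilon),&\J_z&=-(2/\rho+u-1)+o(u).
\end{aligned}
\end{equation}

Let us check (P1). A map counted by $m_k$, with rank $r$ and $\ell$ legs, has $k\le2r+\ell$ and $O(r+\ell)$ edges. So for small $(z,j)$ the combinatorial series converge, $|m_k|\le L^k$, and $\Psi$ is small. By uniqueness they coincide with the fixed point. That is, $T(z,j)=\Y(z,\rho)$ and $j=\J(z,\rho)$, where $\rho=\rho(z,j)$ and $\rho(0,0)=1$. The second identity shows that $(z,j)\mapsto(z,\rho)$ is locally invertible, and (P1) follows from \eqref{eq:tree}.

\subsection{Exact factorization}

The estimates \eqref{eq:der} show that $\Y_\rho$ and $\J_\rho$ have nearby zeros. To obtain the exponent $-1/2$, these zeros must coincide. Let $P=V'$, and put $\G=(P_0^2-RP_1^2)/\rho^2$, evaluated at the fixed point.

\begin{lemma}\label{lem:ward}
We have $\G=1-4z/\rho^3+o(1)$. Wherever $\G=0$, we have $\Y_\rho=\J_\rho=0$.
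\end{lemma}

\begin{proof}
For any function $F$,
\[
\partial_SF_i=(F')_i,\qquad\partial_RF_i=(F')_{i+1},\qquad iF_i=(F')_{i-1}-R(F')_{i+1}.
\]
In particular $P_0=\rho+RP_2$. Since $P_1=-2+O(\eta)$ and $P_2=O(\eta)$, the first claim follows.

Now keep $U$ fixed and write $F=x^k$. The same rules produce two telescoping sums:
\begin{align*}
\partial_SN_k&=\sum_{i\ge1}R^i\big[F_i(P_{i-1}-RP_{i+1})+(F_{i-1}-RF_{i+1})P_i\big]=R(F_1P_0+F_0P_1),\\
\partial_RN_k&=\sum_{i\ge1}R^{i-1}\big[F_{i-1}P_{i-1}-R^2F_{i+1}P_{i+1}\big]=F_0P_0+RF_1P_1 .
\end{align*}
A variation $(\dot S,\dot R)$ therefore gives
\[
\dot A=P_0\dot S+P_1\dot R,\qquad\dot B=RP_1\dot S+P_0\dot R,\qquad\dot N_k=F_0\dot B+RF_1\dot A .
\]

Suppose that $\G=0$. Then $z\ne0$. Take $\dot R=-z/\rho^2$ and $\dot S=-P_0\dot R/(RP_1)$. We get $\dot B=\dot A=0$, and hence $\dot N_k=0$ for all $k$. The equations \eqref{eq:Sm} are equivalent to $B=z$ and $zm_k=N_k$. So this variation, with $m$ and $\Psi$ unchanged, solves the fixed point equations differentiated with respect to $\rho$. By (F1) it is their only solution. Thus $\Y_\rho=\partial_\rho m_1=0$ and $\J_\rho=\dot A=0$.
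\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:win} --- high temperatures]
Write $\rho=\epsilon\xi$ and $\zeta=uz$. By \eqref{eq:ref},
\[
\J=\tfrac14(1-\epsilon^2\xi^2)-\zeta\,\big(2\epsilon^2/\xi+1-\epsilon^3\big)+o(1).
\]
For real $t$ and $\rho\in[\epsilon/2,1]$, the last bracket is at least one. By Rouch\'e's theorem, $\J$ has a unique zero in $|\zeta|<1/2$, which satisfies $|\zeta|\le1/4+o(1)$. This defines $\hat z(\rho)$, also for nearby complex $\xi$ and $h$. We have $\hat z(1)=0$, and $\J_z<0$ by \eqref{eq:der}.

Pass to a subsequence along which $\epsilon\to\epsilon_0$ and $\frac14(v-1)u^{-2/3}\to\theta$, uniformly in $h$. At $h=0$ we have $\epsilon_0\in[0,1]$ and $\theta^3=\Lambda$. If $\theta\neq0$, then $t_0\to t_*$, $\epsilon_0=0$ and $\theta(h)=\theta(0)e^{h\chi'(t_*)/3}$. Along the arc, for bounded $\xi$, it follows that $\nu/\epsilon\to\theta$ and
\[
1-\frac{4z}{\rho^3}\longrightarrow g=\frac{3\epsilon_0^2\xi^2+(1-\epsilon_0^3)\xi^3-1}{2\epsilon_0^2\xi^2+(1-\epsilon_0^3)\xi^3}.
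\]
At $h=0$ the numerator is increasing in $\xi>0$. It has a simple zero $\xi_g\in(1/2,1]$, and $\xi_g=1$ when $\epsilon_0=0$.

Take $\xi_0=\max(\theta,\xi_g)$. Take $\xi_1=1/\epsilon_0$ if $\epsilon_0>0$, and $\xi_1=2+\theta$ otherwise, all at $h=0$. In the first case, a neighborhood of $[\xi_0,\xi_1]$ covers the arc up to $\rho=1$. In the second case, for $\xi\ge\xi_1$ and small $h$ we have $1-4z/\rho^3\ge3/4$ and $\rho-\nu\ge\epsilon$. So (a) follows from \eqref{eq:der}.

By \eqref{eq:der} and Lemma~\ref{lem:ward}, we can apply (F2) to $\G$, $-2\Y_\rho$ and $-2\J_\rho/\epsilon$. Hence $\kappa$ has no pole, and $\kappa/\epsilon\to\xi-\theta$. Using $\epsilon_0\theta=0$, we then get $\omega/u\to\epsilon_0^2/\xi+1-\epsilon_0^3$. This proves (P2) and (b). Property (c) is read off these formulas: at $h=0$, the difference $\theta-\xi_g$ has the sign of $\Lambda-1$, and if $\Lambda=1$ then $\xi_g\equiv1$ while $\theta'(0)\ne0$.
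\end{proof}

\section{The parametrization at low temperatures}\label{sec:low}

In this window we expand in the domain walls instead. Each spin cluster is then a cubic map in a self-consistent external field.

\subsection{Cluster decomposition}

Put $c=e^{-2\beta}=(1-t)/(1+t)$, so that $c=O(1/p)$ and $d=(1+c)^p$ is bounded. View the $p$ spins at a vertex as one element of $\Fp$, and give an edge $xy$ the weight $c^{|\sigma_x+\sigma_y|}$. A cubic map of rank $r$ with $k$ extra legs has $2r+k-1$ vertices and $3r+k-2$ edges. If the spin next to the root leg is fixed to zero, its total weight is therefore $2^{-pr}d^{3r+k-2}\,W(\g)$. Accordingly, we mark the rank by $\tz=2^pd^{-3}z$ and the unmarked legs by $\tilde\jmath=j/d$.

A \emph{cluster} is a connected component of the monochromatic edges, isolated vertices included. The next two series count cubic maps with spins and with $k\ge1$ marked legs, all in the root face, one of which is the root leg.
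\begin{itemize}[noitemsep]
\item In $q_k$, all marked legs are attached to the same cluster, whose spin is zero.
\item In $s_k$, each marked leg is attached to a vertex of spin $\sigma\ne0$ and has weight $c^{|\sigma|}$. There is an additional factor $\tz^{k-1}$.
\end{itemize}
Thus $T(z,j)=j+d^2q_1$ and $s_1=(d-1)q_1$. Let $b=\tilde\jmath+s_1$. In this section we redefine
\begin{equation}\label{eq:nc}
m_k=\sum_\pi\ \prod_{I\in\pi}s_{|I|},
\end{equation}
where $\pi$ ranges over the non-crossing partitions of $\{1,\dots,k\}$ without singletons. So $m_0=1$ and $m_1=0$. For a series $F(\lambda)$, put $\mu[F]=\sum_km_k\,[\lambda^k]F$.

\paragraph{The root cluster.}
Let $H_\ell$ count cubic maps without spins that have two kinds of legs. \emph{Buds} have weight $b$ and may be anywhere. \emph{Open} legs number $\ell$ in the root face, the root leg included. Every other face has weight $\tz m_k$ if it contains $k$ open legs.

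Remove the root cluster from a configuration counted by $q_k$. The remaining components that were attached by one edge, and the unmarked legs of the cluster, become buds. The other components induce a non-crossing partition without singletons in each face of the cluster. In the root face, each of them is attached between two consecutive marked legs, since the marked legs share a face of the whole map. Hence
\begin{equation}\label{eq:q}
q_k=\sum_{i_1,\dots,i_k\ge0}m_{i_1}\cdots m_{i_k}\,H_{k+i_1+\dots+i_k}.
\end{equation}

\paragraph{Skeletons.}
Take a configuration counted by $s_k$ with $k\ge2$. Join its marked legs to a new vertex $o$ of spin zero, and contract each cluster to a vertex. Since $o$ is not a cut vertex, it lies in a unique $2$-connected component $\sk$, which we call the \emph{skeleton}.

Consider a vertex $x\ne o$ of $\sk$. The cluster $x$, with everything that hangs from it, is a connected map. The rest of the configuration lies in a single face of this map, because $\sk-x$ is connected. So this map is counted by $q_{\deg x}$, up to a translation of its spins. The decomposition is reversible, and gives
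\begin{equation}\label{eq:s}
s_k=\sum_{\sk}\tz^{\,r(\sk)}\,\widetilde W(\sk)\prod_{x\ne o}q_{\deg x}\qquad(k\ge2).
\end{equation}
Here $\sk$ ranges over the loopless maps without cut vertex, rooted at a half-edge of a vertex $o$ of degree $k$. The factor $\widetilde W(\sk)$ is the total weight of the spin configurations on $\sk$ in which $\sigma_o=0$ and neighbors have different spins.

\subsection{Solution of the self-consistent equations}

Let $Y(\lambda)=b+\lambda+\sum_{\ell\ge1}H_\ell\lambda^{\ell-1}$. By \eqref{eq:q}, $q_1=\mu[Y]-b$. With $\theta=1-1/d$, it follows that
\begin{equation}\label{eq:YJ}
T(z,j)=d\,\mu[Y],\qquad j=d^2\big(b-\theta\,\mu[Y]\big).
\end{equation}
The next lemma is the planar solution of the cubic matrix model in an external field, due to Kazakov and Kostov; see \cite{MS}. We include the verification.

\begin{lemma}\label{lem:field}
Let $Q=\sqrt{\rho^2-4\lambda}$, and let $Q_i$ denote the same function of a variable $\lambda_i$ on which $\mu$ acts. Then
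\begin{equation}\label{eq:field}
1-2Y=Q+4\tz\,\mu\Big[\frac1{Q_1(Q+Q_1)}\Big],\qquad 4b=1-\rho^2-8\tz\,\mu\Big[\frac1{Q_1}\Big],
\end{equation}
where the second equation defines $\rho$ as a series with constant term $1$. Moreover, view \eqref{eq:field} as defining $Y$ and $b$ in terms of $(\tz,\rho,m)$, and put $\G=1-4\tz\,\mu[Q_1^{-3}]$. Then $\partial_\rho Y=-\rho\G/(2Q)$ and $\partial_\rho b=-\rho\G/2$.
\end{lemma}

\begin{proof}
Remove the vertex carrying the root leg. Either the map falls into two parts, or two faces merge. This gives Tutte's equation
\[
Y=b+\lambda+Y^2+\tz\,\mu\Big[\frac{Y(\lambda)-Y(\lambda_1)}{\lambda-\lambda_1}\Big],
\]
which has a unique formal solution without constant term. For $F=1-2Y$ it reads
\[
F^2+8\tz\,\mu\Big[\frac{F(\lambda)-F(\lambda_1)}{Q^2-Q_1^2}\Big]=1-4b-4\lambda .
\]
Insert $F=Q+4\tz I$, where $I=\mu[1/(Q_1(Q+Q_1))]$. The term $\mu[\cdots]$ equals
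\[
\mu\Big[\frac1{Q+Q_1}\Big]-4\tz\,\mu^{\otimes2}\Big[\frac1{Q_2(Q_1+Q_2)(Q+Q_1)(Q+Q_2)}\Big]=\mu\Big[\frac1{Q+Q_1}\Big]-2\tz I^2,
\]
by symmetrization in $Q_1$ and $Q_2$. The left side of the equation is therefore $Q^2+8\tz\mu[1/Q_1]$, which proves \eqref{eq:field}. The last claim follows from $\partial_\rho Q=\rho/Q$ and $\partial_\rho I=-(\rho/Q)\,\mu[Q_1^{-3}]$.
\end{proof}

\paragraph{The reference arc.}
Suppose first that $m_k=0$ for all $k\ge1$, and fix $\theta\in[0,1)$. This is the truncated model of \cite{HA}. The right sides of \eqref{eq:YJ} become
\begin{equation}\label{eq:reflow}
\Y^0=d\Big(\frac{1-\rho}2-\frac{\tz}{\rho^2}\Big),\qquad \J^0=d^2\Big(\frac{1-\rho^2}4-\frac{2\tz}\rho\Big)-d\theta\,\Y^0 .
\end{equation}
The equation $\J^0=0$ is solved by
\[
\tz=\frac{\rho^2(1-\rho)(1+\rho-2\theta)}{4(2\rho-\theta)},\qquad\text{and then}\qquad \G=1-\frac{4\tz}{\rho^3}=g(\rho):=\frac{3\rho(\rho-\theta)+2\theta-1}{\rho(2\rho-\theta)} .
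\]
The numerator of $g$ is increasing on $[\theta,1]$. It equals $2\theta-1$ at $\rho=\theta$, and $(2\theta-1)/4$ at $\rho=1/2$. If $\theta>1/2$, put $\xi_0=\theta$. Otherwise, let $\xi_0$ be the zero of $g$ in $[\theta,1]$. In both cases $\max(\theta,1/2)\le\xi_0<1$. We call the part $\xi_0\le\rho\le1$ of this curve the \emph{reference arc}.

On the reference arc, $q_2=Y'(0)-1=(1-\rho)/\rho-\tz/\rho^4$. We claim that
\begin{equation}\label{eq:margin}
0\le(d-1)\,q_2<1 .
\end{equation}
The lower bound is equivalent to $1+\rho-2\theta\le4\rho(2\rho-\theta)$, which holds because $\rho\ge1/2$. For the upper bound, note that $d-1=\theta/(1-\theta)$ and $\rho\ge\theta$, that $\tz>0$ for $\rho<1$, and that $q_2=0$ at $\rho=1$.

\begin{proof}[Proof of Proposition~\ref{prop:win} --- low temperatures]
Let $t=t_0+h/p$ with $h$ complex and small. Along a subsequence, $d\to d_0e^{-h/2}$ with $d_0=2\Lambda\ge1$. Let $(\tz,\rho)$ vary in a small complex neighborhood of the reference arc for $\theta=1-1/d_0$. Constants may now depend on $d_0$, but not on $p$.

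Let $\|m\|=\sum_{k\ge2}25^k|m_k|$ be less than a small constant $\delta$. Then \eqref{eq:field} defines $Y$ as a bounded holomorphic function on $|\lambda|\le1/25$. So $H_\ell=O(25^\ell)$, and \eqref{eq:q} gives $|q_k|\le C^k$ for $k\geq2$. Put $d_*=(1+|c|)^p$, which is close to $d_0$. By \eqref{eq:margin} and continuity, $(d_*-1)|q_2|$ is bounded away from $1$ from below, provided that $\delta$, $h$ and the neighborhood are small enough.

We now bound \eqref{eq:s}. Let $\sk$ have rank $r$, and choose a spanning tree. The sum over the nonzero spin differences along an edge of the tree gives a factor at most $d_*-1$. Each of the other $r$ edges has weight at most $|c|$. Therefore
\[
\Big|\widetilde W(\sk)\prod_{x\ne o}q_{\deg x}\Big|\le|c|^r\prod_{x\ne o}(d_*-1)\,|q_{\deg x}| .
\]
Suppressing the vertices $x\ne o$ of degree two leaves a map with at most $3r-2$ edges, and there are at most $C^r$ such maps. On each of its edges, the suppressed vertices sum to a bounded geometric series. Hence, for some constant $C'$,
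\[
\sum_{k\ge2}200^k|s_k|\le\sum_{r\ge1}(C'|c|)^r=O(1/p).
\]
There are at most $4^k$ non-crossing partitions of $k$ points. So \eqref{eq:nc} returns a new sequence $m$ with $\|m\|=O(1/p)$.

By (F1), this map has a unique fixed point for large $p$. Let $\Y$ and $\J$ be the right sides of \eqref{eq:YJ} at this fixed point. They differ from \eqref{eq:reflow} by $O(1/p)$ on a fixed complex neighborhood. For small $(z,j)$ the combinatorial series converge and have small $\|m\|$, so (P1) follows as in Section~\ref{sec:high}.

The fixed point map depends on $\rho$ only through $Y$. Wherever $\G=0$, Lemma~\ref{lem:field} shows that the partial derivatives of $Y$ and $b$ with respect to $\rho$ vanish. By (F1), $\partial_\rho m$ then vanishes too, and so do $\Y_\rho$ and $\J_\rho$.

Direct computation from \eqref{eq:reflow} gives, on the reference arc,
\[
\Y^0_\rho=-\frac d2\,g,\qquad\J^0_\rho=-\frac{d^2}2(\rho-\theta)\,g,\qquad\partial_{\tz}\Y^0=-\frac d{\rho^2},\qquad\partial_{\tz}\J^0=-d^2\,\frac{2\rho-\theta}{\rho^2}<0 .
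\]
The implicit function theorem provides the arc $\J=0$. It converges to the reference arc, and it passes through $(0,1)$ because $m=0$ when $\tz=0$. Take $\epsilon=1$ and $\xi_1=1$. By (F2), $\kappa$ has no pole and $\kappa/d\to\rho-\theta$. It follows that $\omega$, up to a normalizing factor, converges to $1/\rho$. This proves (P2), (a) and (b).

For (c), note that $\theta-1/2$ has the sign of $\Lambda-1$. The zero $\xi_g$ of $g$ satisfies $3\xi_g(\xi_g-\theta)=1-2\theta$. Hence $\mathrm d(\xi_g-\theta)/\mathrm d\theta=-4/3$ at $\theta=1/2$, while $\theta'(0)=-1/(2d_0)\ne0$.
\end{proof}

\end{document}
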